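# Exact Boltzmann equilibrium from a stochastic hydrodynamic velocity field in confined geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Langevin equation of a Brownian particle can be rewritten as a kinematic equation driven by a stochastic velocity field, a form that accommodates the Basset force. It was left open whether this description leads to the Boltzmann distribution when the hydrodynamic memory depends on position. We show that in its original form it does not in general, and we give a completion that does. For a general Gaussian field, a memory term built from the two-point correlation function makes the Boltzmann distribution exactly invariant. If the field contains one nondegenerate exponentially correlated component, the position density converges to this distribution in total variation, whatever the rest of the memory. The proof rests on a sharp variance inequality, which also bounds the time-integrated distance from equilibrium. The results cover tensorial, position-dependent friction, added mass and Basset kernels. Finally, we show that Poisson-Kac and Lévy-walk fields cannot replace the Gaussian one without violating equilibrium.

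## I. Introduction

The fluctuation-dissipation theorem of the first kind [1] determines the velocity correlations of a Brownian particle from its hydrodynamic response. At a fixed position $x$ in a confined fluid, this response is given by the impedance

$$Z(s|x)=sM(x)+\hat h(s|x)+s\,\hat k(s|x).\tag{1}$$

Here $M$ is the mass tensor, including the added mass, $h$ and $k$ are the dissipative and inertial kernels, and hats denote Laplace transforms. The conditional velocity autocorrelation function $c(t|x)$ then satisfies

$$\hat c(s|x)=k_BT\,Z^{-1}(s|x).\tag{2}$$

Giona, Cocco, Procopio, Cairoli and Klages [2] proposed to dispense with the thermal force and to write

$$\dot x=v_s(t,x)+v_d .\tag{3}$$

The stochastic field $v_s$ has the correlation $c(t|x)$ and is expanded in Extended Poisson-Kac (EPK) processes. The velocity $v_d$ obeys the noiseless equation of motion, with the kernels evaluated at the current position. In their Appendix C they asked whether, near a wall and with the Basset force, the equilibrium density in a potential $\phi$ is still proportional to $e^{-\beta\phi}$, $\beta=1/k_BT$, or contains a Casimir-like correction. Fluid inertia near a wall is now being measured quantitatively [3].

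The closest later work is by Giona, Procopio and Pezzotti [4,5]. They return to a thermal force, expand the kernels in exponential modes with position-independent rates, and identify the equilibrium solution of the resulting Fokker-Planck equation. Their inertial kernel must be bounded at $t=0$, which excludes the Basset kernel. Ergodicity with position-dependent coefficients has been proved for finitely many auxiliary modes [6]. Infinite-dimensional baths have been treated in Hamiltonian models [7] and for position-independent power-law friction [8]. Nonlinear fluctuation-dissipation relations are also known for a tracer coupled to a relaxing scalar field, including near a wall [9]. To our knowledge, none of these results establishes equilibrium and relaxation for position-dependent Basset memory.

This article settles both points within the velocity-field description. We find an equation of the form (3) that is exactly Boltzmannian for an arbitrary memory, with no modal expansion and no Markov assumption, and we prove that it relaxes to equilibrium.

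Section II introduces the equation. Sections III and IV treat equilibrium and relaxation. Section V constructs the field for a particle with Basset memory near a wall. Section VI shows what fails if the new term is omitted or the field is not Gaussian. The longer proofs are in the Appendices.

## II. Velocity splitting with a two-point correlation function

Let $D$ be a connected open subset of $\mathbb R^d$, or a flat torus. Since $d$ is arbitrary, $D$ may be the configuration space of several particles. Let $\phi$ be smooth, with normalizable Boltzmann density $p^*\propto e^{-\beta\phi}$. We write $d\mu=p^*dx$ and

$$\nabla_\mu\cdot b=\frac{1}{p^*}\nabla\cdot(p^*b)=\nabla\cdot b-\beta\,b\cdot\nabla\phi .$$

Let $v_s(t,x)$, $t\in\mathbb R$, be a centered Gaussian field, stationary in time, with

$$C(t-\tau;x,y)=\mathbb E[v_s(t,x)\otimes v_s(\tau,y)],\qquad C_0(x)=C(0;x,x).\tag{4}$$

Equation (2) fixes only the diagonal, $C(t;x,x)=c(t|x)$. A moving particle also samples $x\neq y$, and the response has to account for this. We therefore consider

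$$\dot x(t)=v_s(t,x(t))+\int_0^tG\big(t-\tau;x(t),x(\tau)\big)\,d\tau,\tag{5}$$

$$G_i(t;x,y)=\sum_j\Big[\frac{\partial}{\partial y_j}-\beta\,\partial_j\phi(y)\Big]C_{ij}(t;x,y).\tag{6}$$

Solutions are absolutely continuous paths satisfying (5) for almost every $t$. The velocity is the right-hand side of (5).

The second term in (6) is the linear response to the force $-\nabla\phi$. If $C$ does not depend on position, it is the only term, and by (2) the integral in (5) is the $v_d$ of Ref. [2] with $v_d(0)=0$. The first term is a *retarded thermal drift*, which acts even when $\phi=0$. It extends to arbitrary memory the thermal drift of Markovian fluid-structure models [10].

We use two assumptions.

**(A1)** The field is mean-square continuous in $t$ and mean-square smooth in $x$.

**(A2)** There is a $C^1$ function $V\ge0$ whose sublevel sets are compact subsets of $D$, and such that
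$$I_V=\int(\nabla V\cdot C_0\nabla V)^{1/2}d\mu<\infty .$$

Assumption (A2) keeps the particle away from the walls and from infinity. It always holds on a torus, and it holds on $\mathbb R^d$ if $C_0$ is bounded.

## III. Equilibrium properties

**Theorem 1.** *Assume (A1) and (A2). Let $x(0)$ have law $\mu$ and be independent of $v_s$. Then, almost surely, eq. (5) has a unique solution, which stays in $D$ for all $t\in\mathbb R$. For each $t$, the position $x(t)$ and the updated field*

$$v^t(s,x)=v_s(t+s,x)+\int_0^tG(t+s-\tau;x,x(\tau))\,d\tau\tag{7}$$

*have the same joint law as $x(0)$ and $v_s$. Moreover:*

1. *the process $x(t)$ is stationary, with density $p^*$;*
2. *given $x(t)=x$, the velocity is centered Gaussian with covariance $C_0(x)$;*
3. *if $C$ is even in $t$, the process is invariant in law under time reversal.*

The mechanism is a cancellation between two divergences. By (A1), there are a separable real Hilbert space $H$, a strongly continuous orthogonal group $U_t$, and smooth maps $e_i:D\to H$ such that $C_{ij}(t;x,y)=(U_te_i(x),e_j(y))$. For example, $H$ can be the closed linear span of the field, with $U_t$ the time shift.

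Let $u_n$ be an orthonormal basis of $H$, and let $\xi=(\xi_n)$ be independent standard normal variables with joint law $\gamma$. Then

$$v_{s,i}(t,x)=\xi(U_te_i(x)),\qquad \xi(u)=\sum_n\xi_n\,(u_n,u).\tag{8}$$

Put $q=\sum_i(\partial_i-\beta\,\partial_i\phi)e_i$. Since $G_i(t-\tau;x,y)=(U_te_i(x),U_\tau q(y))$, eq. (5) is equivalent to

$$\dot x_i=(\xi+\zeta)\big(U_te_i(x)\big),\qquad \dot\zeta=U_tq(x),\qquad\zeta(0)=0.\tag{9}$$

Thus the memory term translates the Gaussian amplitudes, $z=\xi+\zeta$. If $H$ has finite dimension,

$$\nabla_x\cdot\big(p^*e^{-|z|^2/2}\dot x\big)+\nabla_z\cdot\big(p^*e^{-|z|^2/2}\dot z\big)=p^*e^{-|z|^2/2}\big[(z,U_tq)-(z,U_tq)\big]=0,\tag{10}$$

so the flow preserves $\mu\otimes\gamma$ by Liouville's theorem.

Appendix A passes to infinite dimension by finite-dimensional approximation, as is usual for flows on Wiener space [11]. Gaussian invariant measures of a similar origin are known for self-repelling diffusions [12].

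## IV. Relaxation to equilibrium

Invariance does not imply relaxation, as the field $v_s=0$ shows. The following condition is sufficient.

**(A3)** The field has the form $v_s(t,x)=\sigma(x)Y(t)+w(t,x)$. Here $\sigma$ is a smooth invertible matrix, and $Y$ is a stationary Ornstein-Uhlenbeck process in $\mathbb R^d$ with covariance $e^{-\lambda|t|}I$, $\lambda>0$. The remainder $w$ is any independent centered stationary Gaussian field satisfying (A1).

The remainder may have power-law tails, undamped oscillations or a static part. The next inequality depends on it only through $C_0$.

**Theorem 2.** *Assume (A1)–(A3). Let $a(t,x)$ be a smooth, compactly supported vector field on $\mathbb R\times D$, and put $f=\nabla_\mu\cdot(\sigma a)$. In equilibrium,*

$$\mathbb E\Big(\int f(t,x(t))\,dt\Big)^2\le\frac2\lambda\,Q(a),\tag{11}$$

$$Q(a)=\iint\Big[\lambda^2|a|^2+|\partial_ta|^2+\sum_j\nabla a_j\cdot C_0\nabla a_j\Big]d\mu\,dt .$$

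The proof, in Appendix B, adapts the forward-backward martingale decomposition of Lyons and Zheng [13]. Only the component $Y$ has to be Markovian, because Theorem 1 supplies the backward description of the whole system.

The constant in (11) cannot be lowered. Take the ordinary Langevin equation with mass $m$, friction $\eta$ and $\phi=k_sx^2/2$, so that $w=0$, $\sigma^2=k_BT/m$ and $\lambda=\eta/m$. Let $a$ approximate a slowly varying function of time alone. Then $f=-\beta k_s\sigma xa$, and the spectral density of $x$ at zero frequency is $2k_BT\eta/k_s^2$. Both sides of (11) are therefore asymptotic to $2\lambda\int a^2dt$.

Let $p(t,x)$ denote the position density.

**Theorem 3.** *Assume (A1)–(A3).*

*(a) Suppose the initial law of the position and the field is absolutely continuous with respect to equilibrium. This includes any position density, with an independent field. Then*

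$$\lim_{t\to\infty}\int_D|p(t,x)-p^*(x)|\,dx=0.\tag{12}$$

*(b) Let $D$ be $\mathbb R^d$ or a torus, with $\sigma=\varepsilon I$ constant and $C_0\le c_0I$. Suppose $\beta\nabla^2\phi\ge-\Lambda'I$ with $\Lambda'\ge0$, and $\Lambda\,\mathrm{Var}_\mu f\le\int|\nabla f|^2d\mu$ for all $f$, with $\Lambda>0$. If $x(0)$ is independent of the field and has density $\rho_0p^*$, with $\rho_0\in H^1(\mu)$, then*

$$\int_0^\infty\Big\|\frac{p(t)}{p^*}-1\Big\|^2dt\le\frac{2}{\lambda\varepsilon^2\Lambda}\Big[\big(\lambda^2+c_0(\Lambda+\Lambda')\big)\|\rho_0-1\|^2+c_0\|\nabla\rho_0\|^2\Big],\tag{13}$$

*where the norms are those of $L^2(\mu)$.*

The potential need not be convex, and the bound (13) is uniform over all remainders $w$ with $C_0\le c_0I$. Appendix C derives both statements from (11) by solving a divergence equation, a device also used in the variational theory of hypocoercivity [14].

## V. A hydrodynamic example: the Basset force near a wall

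It remains to construct a field with the prescribed diagonal (2). The corresponding spectral density is the Hermitian matrix

$$S(\omega|x)=k_BT\,Z^{-1}(Z+Z^\dagger)(Z^\dagger)^{-1},\qquad Z=Z(i\omega|x),\tag{14}$$

which satisfies $S(-\omega|x)=\overline{S(\omega|x)}$. In this section, $\lesssim$ allows constants that depend on a compact set of positions and on the order of a derivative.

**Proposition 4.** *Suppose there is an even integrable function $n(\omega)\gtrsim(1+\omega^2)^{-1}$ such that*

$$S\gtrsim n\,I,\qquad|\partial_x^\alpha S|\lesssim n\quad\text{for all }|\alpha|\ge0.\tag{15}$$

*Then there is a field satisfying (A1) and (A3) with $C(t;x,x)=\int e^{i\omega t}S(\omega|x)\,d\omega/2\pi$.*

*Proof.* Fix $\lambda>0$. By (15) and a partition of unity, there is a smooth $\varepsilon(x)>0$ with $2\lambda\varepsilon^2I/(\lambda^2+\omega^2)\le S/2$. Define

$$R(\omega,x)=\Big[S(\omega|x)-\frac{2\lambda\varepsilon^2(x)}{\lambda^2+\omega^2}I\Big]^{1/2},$$

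$$C(t;x,y)=\varepsilon(x)\varepsilon(y)e^{-\lambda|t|}I+\int e^{i\omega t}R(\omega,x)R(\omega,y)\frac{d\omega}{2\pi}.\tag{16}$$

The first term is the covariance of $\varepsilon(x)Y(t)$. For the second, take the real Hilbert space of functions $u\in L^2(d\omega/2\pi;\mathbb C^d)$ with $u(-\omega)=\overline{u(\omega)}$. Let $U_t$ be multiplication by $e^{i\omega t}$, and let $e_i(x)$ be the $i$th row of $R$.

Locally in $x$, the matrix $R^2/n$ stays in a compact set of positive definite matrices and has bounded derivatives. Hence $|\partial_x^\alpha R|\lesssim\sqrt n$, and $e_i$ is smooth by dominated convergence. Setting $y=x$ in (16) gives the required diagonal. ∎

The product of square roots in (16) is a frequency-domain counterpart of the symmetric splitting of modal amplitudes in Ref. [4].

Now consider a Newtonian fluid. Let $h=\eta(x)\delta(t)$, with $\eta$ and $M$ smooth, symmetric and positive definite, and let

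$$k(t|x)=\frac1\pi\int_0^\infty e^{-\nu t}\,B(\nu|x)\,\frac{d\nu}{\sqrt\nu}.\tag{17}$$

We assume that $B$ is symmetric and nonnegative, that $|\partial_x^\alpha B|\lesssim1$, and that $B\gtrsim I$ for large $\nu$. If $B$ does not depend on $\nu$, this is the Basset kernel $B(x)/\sqrt{\pi t}$. A dependence on $\nu$ allows the wall to modify the tail. The impedance is

$$Z(s|x)=sM+\eta+\frac1\pi\int_0^\infty\frac{s}{s+\nu}\,B\,\frac{d\nu}{\sqrt\nu}.\tag{18}$$

For $0\le\arg s\le\pi/2$, the scalar factors $s$, $1$ and $s/(s+\nu)$ lie in the first quadrant. Hence

$$\mathrm{Re}\big(e^{-i\pi/4}u^\dagger Zu\big)\ge\frac{|s|\,u^\dagger Mu+u^\dagger\eta u}{\sqrt2}.$$

Together with complex conjugation, this gives $|Z^{-1}|\lesssim(1+|s|)^{-1}$ for $\mathrm{Re}\,s\ge0$. Also $|\partial_x^\alpha Z|\lesssim1+|s|$. On the imaginary axis,

$$Z+Z^\dagger=2\eta+\frac2\pi\int_0^\infty\frac{\omega^2}{\omega^2+\nu^2}\,B\,\frac{d\nu}{\sqrt\nu}.$$

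This matrix is bounded below, and it and its $x$-derivatives are bounded above, by multiples of $(1+|\omega|)^{1/2}$. By (14), condition (15) holds with $n=(1+|\omega|)^{-3/2}$.

Moreover, $Z^{-1}$ belongs to the Hardy space of the right half-plane. So $C(t;x,x)$, $t\ge0$, has the Laplace transform (2), and the initial value theorem gives $C_0=k_BTM^{-1}$. Since $Z$ is symmetric, $S$ is real and even in $\omega$, and $C$ is even in $t$.

Take finally the setting of Ref. [2], where $x\in(0,\infty)$ is the distance from the wall and $M(x)\ge m>0$. Let $\phi$ consist of gravity, a double-layer repulsion, and a contact repulsion that diverges at least logarithmically at $x=0$. Then (A2) holds with $V=x-\ln x$. No bound on the friction at contact is required.

Theorems 1 and 3 now apply. *With the full position-dependent Basset kernel, eq. (5) has a reversible equilibrium with position density $p^*$ and Maxwellian velocities of covariance $k_BTM^{-1}(x)$, and every initial position density converges to $p^*$.* No Casimir-like potential appears.

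## VI. On the role of the thermal drift and of Gaussian statistics

### A. Omitting the drift

Let $D$ be a ring. Let $Z(s|x)=Z_0(s)/b^2(x)$, where $Z_0$ is the impedance of a free sphere with Basset force and $b>0$ is smooth and nonconstant. Then $v_s=b(x)\Xi(t)$ has the required conditional correlation, if $\Xi$ has the free-sphere correlation.

For $\phi=0$ and $v_d(0)=0$, the prescription of Ref. [2] gives $v_d=0$, so that

$$\dot x=b(x)\,\Xi(t).\tag{19}$$

The coordinate $\int dx/b$ is rigidly translated by $\int_0^t\Xi\,d\tau$. The density proportional to $1/b(x)$ is therefore preserved, whether or not $\Xi$ is Gaussian. For Gaussian $\Xi$ it is also the limit from every initial position, since the variance of the translation diverges. The Boltzmann density would instead be uniform. For the original prescription, the question of Ref. [2] thus has a negative answer in general.

For Gaussian $\Xi$ and arbitrary $\phi$, deleting the first term of (6) is the same as replacing $\phi$ in (6) by

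$$\psi=\phi+k_BT\ln b .\tag{20}$$

By Theorem 3, the density then converges to a multiple of $e^{-\beta\psi}$. The correction $k_BT\ln b$ has the Casimir-like form contemplated in Ref. [2], and it is caused entirely by the missing drift.

### B. Non-Gaussian fields

Consider a homogeneous fluid in one dimension. Let $v_s(t)$ be any stationary process with locally integrable paths, let $c$ be continuous, and let

$$\dot x=v_s(t)-\beta\int_0^tc(t-\tau)\,\phi'(x(\tau))\,d\tau.\tag{21}$$

Put $X(t)=\int_0^tv_s\,d\tau$ and $\Gamma(t)=\int_0^tc\,d\tau$.

**Proposition 5.** *Suppose that, for every $\kappa>0$ and all small $\delta$, eq. (21) with $\phi=\delta\cos\kappa x$ preserves the Boltzmann law on the ring of length $2\pi/\kappa$, with $x(0)$ independent of $v_s$. Then $X(t)$ is centered Gaussian with variance $2\int_0^t\Gamma\,d\tau$.*

*Proof.* Uniformly in the realization,

$$x(t)=x(0)+X(t)+\beta\delta\kappa\int_0^t\Gamma(t-\tau)\sin\big[\kappa\big(x(0)+X(\tau)\big)\big]d\tau+O(\delta^2).$$

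The density of $x(0)$ is proportional to $1-\beta\delta\cos\kappa x+O(\delta^2)$. With $\Phi(t)=\mathbb Ee^{-i\kappa X(t)}$, the stationarity of the increments of $X$ gives

$$\mathbb Ee^{-i\kappa x(t)}=-\frac{\beta\delta}2\Big[\Phi(t)+\kappa^2\int_0^t\Gamma(\tau)\Phi(\tau)\,d\tau\Big]+O(\delta^2).$$

The Boltzmann value is $-\beta\delta/2+O(\delta^2)$, so the bracket equals $1$. Therefore $\Phi(t)=\exp(-\kappa^2\int_0^t\Gamma\,d\tau)$. ∎

A related obstruction, based on the Jarzynski equality for a pulsed harmonic trap, was found by Plyukhin [15].

Proposition 5 excludes every nonzero field with bounded velocity. It also excludes the EPK expansions of Ref. [2]. These are finite sums of independent processes that take independent, identically distributed values on the intervals of a stationary renewal process, whose waiting-time density is positive.

Indeed, by Cramér's decomposition theorem, each summand would have Gaussian displacements. Dividing by $t$ and letting $t\to0$ shows that its values are Gaussian. Given the renewal times, its displacement is then Gaussian with a nonconstant variance $\Sigma^2$. The fourth cumulant is $3\,\mathrm{Var}\,\Sigma^2>0$, a contradiction.

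For Maxwellian values, the violation persists at long times in every harmonic trap $\phi=k_sx^2/2$. Let $c$ be integrable with positive spectral density, as it is for the Basset force. The solution of (21) is $x=r\,x(0)+r*v_s$, where $\hat r=(s+\beta k_s\hat c)^{-1}$. The denominator has no zero in $\mathrm{Re}\,s\ge0$, so $r$ and $\dot r$ are integrable [16]. Hence $x(t)$ converges in law to $\int_0^\infty r(\tau)v_s(-\tau)\,d\tau$.

Given the renewal times, this limit is Gaussian. Each summand contributes a variance proportional to $\sum_J(\int_Jr\,d\tau)^2$, where $J$ runs over its renewal intervals. This sum is positive with positive probability, because $r(0)=1$. It is also arbitrarily small with positive probability, because it is at most $\|r\|_{L^1}\sup_J|\int_Jr\,d\tau|$. The limit therefore has a positive fourth cumulant and is not Boltzmannian.

## VII. Concluding remarks

The stochastic velocity field gives an exact description of equilibrium in confined geometries once the response is built from its two-point correlation function. We have shown that

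- eq. (5) preserves the Boltzmann distribution for every Gaussian field satisfying (A1) and (A2);
- one nondegenerate exponentially correlated component enforces relaxation, whatever the remaining memory;
- position-dependent friction, added mass and Basset kernels fall within these results, whereas omitting the thermal drift or using EPK fields can change the equilibrium.

Some limits should be kept in mind. The impedance at fixed position does not determine $C(t;x,y)$ for $x\neq y$, and (16) is one admissible choice. The equilibrium is the same for all choices, but time correlations may differ. We have not derived the two-point function from the Navier-Stokes equations with a moving boundary. Theorem 3 concerns absolutely continuous initial laws, and (13) is an integrated bound that does not identify the exponent of the long-time tail.

## Appendix A: Invariance of the equilibrium measure

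*Local solutions.* Let $O$ be a smooth bounded open set with closure in $D$, and take an integer $l>d/2+2$. The series (8) has independent centered terms. The expected sum of their squared $H^l(O)$ norms is $\sum_i\sum_{|\alpha|\le l}\int_O\|\partial^\alpha e_i\|^2dx<\infty$, independently of $t$. So the series converges almost surely in $H^l(O)$ for each $t$, and in $L^2([-L,L];H^l(O))$ for each $L$.

By the Sobolev embedding, $v_s$ is locally Lipschitz in $x$, with a constant that is locally integrable in time. Thus (9) has a unique maximal solution in $D\times H$. On bounded time intervals, $\zeta$ stays bounded while $x$ stays in a compact set.

*Compactly supported fields.* Suppose that the $e_i$ have compact support. Let $P_N$ project onto $u_1,\dots,u_N$, and replace $U_te_i$ and $U_tq$ in (9) by their projections. Only $x$ and the first $N$ amplitudes then move. The solutions are global, and (10) applies. Hence $(x^N(t),\xi+\zeta^N(t))$ has law $\mu\otimes\gamma$.

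As $N\to\infty$, $P_NU_te_i\to U_te_i$ and $P_NU_tq\to U_tq$ uniformly on $[-L,L]\times D$, since the ranges of these maps are relatively compact in $H$. The truncated fields converge almost surely in $L^2([-L,L];C^1)$, so their Lipschitz constants have uniformly bounded time integrals. By Gronwall's lemma, $(x^N,\zeta^N)\to(x,\zeta)$ uniformly on $[-L,L]$, almost surely. Therefore

$$(x(t),\,\xi+\zeta(t))\ \text{ has law }\ \mu\otimes\gamma.\tag{A.1}$$

*Removal of the cutoff.* Let $0\le\chi\le1$ be smooth, compactly supported, and equal to $1$ near $\{V\le K\}$. Apply the previous step to $\chi e_i$, and call the solution $x^K$. By (A.1), its velocity given the position is centered Gaussian with covariance $\chi^2C_0$. Thus $\mathbb E|dV(x^K)/dt|\le I_V$, and Markov's inequality gives

$$\mathbb P\Big(\sup_{|t|\le L}V(x^K(t))\ge K\Big)\le\mu(V\ge K/2)+\frac{4LI_V}{K}.$$

Outside this event, the cutoff solution solves (9) on $[-L,L]$. Letting $K\to\infty$ proves global existence and (A.1) in general.

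*Stationarity.* Define $\xi_t(u)=(\xi+\zeta(t))(U_tu)$ and $\Theta_t(x(0),\xi)=(x(t),\xi_t)$. Since $U_t$ is orthogonal, (A.1) shows that $\Theta_t$ preserves $\mu\otimes\gamma$. The field built from $\xi_t$ is (7). By uniqueness, $x(t+\cdot)$ is the solution with data $(x(t),\xi_t)$, and $\Theta_{t+s}=\Theta_s\circ\Theta_t$ almost surely. This proves statement 1. Statement 2 follows because the velocity is $v^t(0,x(t))$.

If $C$ is even in $t$, so is $G$. Then $x(-t)$ solves (5) with the field $-v_s(-t,x)$, which has the same law as $v_s$. This proves statement 3. ∎

Each coordinate of $\Theta_t$ is continuous in probability, and bounded continuous functions of finitely many coordinates are dense in $L^2(\mu\otimes\gamma)$. Hence $F\mapsto F\circ\Theta_t$ is a strongly continuous unitary group on that space.

## Appendix B: The variance inequality

By stationarity, we may suppose that $a$ is supported in $0<t<L$. Split $H=H^Y\oplus H^w$ according to (A3), and split $\xi$, $\zeta$ and $e_i$ likewise. Write $Y_j(t)=\xi(U_to_j)$ with $o_j\in H^Y$. Let $\sigma_j$ be the $j$th column of $\sigma$, and put $g_j=\nabla_\mu\cdot\sigma_j$. The $H^Y$ component of $q$ is $\sum_jg_jo_j$.

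*Forward description.* For $0\le t\le L$, put $y_j(t)=(\xi+\zeta(t))(U_to_j)$. Then

$$y(t)=Y(t)+\int_0^te^{-\lambda(t-\tau)}g(x(\tau))\,d\tau,\qquad dy=(-\lambda y+g)\,dt+\sqrt{2\lambda}\,dW,\tag{B.1}$$

where $W$ is the Wiener process driving $Y$. It is a Wiener process in the filtration generated by $x(0)$, all of $\xi^w$, and $Y$ up to time $t$. The variables $x$, $y$ and $\zeta^w$ obey a closed system with these inputs. So $x$, $y$ and $\xi^w+\zeta^w$ are adapted.

*Backward description.* Put $\tilde\xi=\xi+\zeta(L)$ and $\tilde Y_j(t)=\tilde\xi(U_to_j)$. By (A.1), $\tilde Y$ is a stationary Ornstein-Uhlenbeck process, independent of $x(L)$ and $\tilde\xi^w$. Also

$$y(t)=\tilde Y(t)-\int_t^Le^{-\lambda(\tau-t)}g(x(\tau))\,d\tau .$$

Since $\tilde Y$ is reversible, $y'(s)=y(L-s)$ satisfies

$$dy'=(-\lambda y'-g)\,ds+\sqrt{2\lambda}\,dW'.\tag{B.2}$$

Here $W'$ is a Wiener process in the filtration generated by $x(L)$, $\tilde\xi^w$, and $\tilde Y$ on $[L-s,L]$. Solving (9) backward from $L$ shows that $x$, $y$ and $\xi^w+\zeta^w$, evaluated at $L-s$, are adapted to this filtration.

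For a square-integrable process $b$ adapted in both directions, define the Itô integrals

$$J^+(b)=\int_0^Lb(t)\cdot dW(t),\qquad J^-(b)=\int_0^Lb(L-s)\cdot dW'(s).$$

Each has second moment $\int_0^L\mathbb E|b|^2dt$.

*A two-sided identity.* Let $b=b_0+Ny$, where the vector $b_0$ and the matrix $N$ are continuous, of finite variation, and adapted in both directions. The forward integral of $b$ against $y$ is the limit in probability of $\sum b(t_i)\cdot\Delta_iy$. The backward integral against $y'$ is the limit of $-\sum b(t_{i+1})\cdot\Delta_iy$. Their sum is minus the quadratic covariation, namely $-2\lambda\int\mathrm{tr}N\,dt$. Inserting (B.1) and (B.2), the terms in $g$ cancel, and

$$\sqrt{2\lambda}\int_0^L(b\cdot y-\mathrm{tr}N)\,dt=J^+(b)+J^-(b).\tag{B.3}$$

Put $A(t)=a(t,x(t))$. We apply (B.3) to $b=\dot A-\lambda A$, for which

$$N_{jk}=\sigma_k\cdot\nabla a_j,\qquad b_{0,j}=\partial_ta_j-\lambda a_j+\sum_i\partial_ia_j\;(\xi+\zeta(t))\big(U_te_i^w(x(t))\big).$$

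The last term need not have finite variation. In this term only, replace $e_i^w$ by $\int\theta_\delta(s)U_se_i^w\,ds$, with $\theta_\delta$ a smooth mollifier. The modified $b_0$ is absolutely continuous, and it is still adapted in both directions. By (A.1) and the strong continuity of $U_s$, it converges to $b_0$ in $L^2(dt\otimes\mathbb P)$ as $\delta\to0$. Both sides of (B.3) pass to the limit, so (B.3) holds for $b=\dot A-\lambda A$.

*Conclusion.* Since $A$ vanishes at both endpoints, Itô's formula for $y\cdot A$ gives

$$0=\int_0^L\big[y\cdot(\dot A-\lambda A)+A\cdot g\big]dt+\sqrt{2\lambda}\,J^+(A).$$

Along the path, $f=A\cdot g+\mathrm{tr}N$. Combining these two relations with (B.3),

$$\int_0^Lf(t,x(t))\,dt=-\frac{1}{\sqrt{2\lambda}}\Big[J^+(\dot A+\lambda A)+J^-(\dot A-\lambda A)\Big].\tag{B.4}$$

Now $\int A\cdot\dot A\,dt=0$. By statement 2 of Theorem 1, $\int\mathbb E(|\dot A|^2+\lambda^2|A|^2)\,dt=Q(a)$. Each integral in (B.4) therefore has second moment $Q(a)$, and the triangle inequality gives (11). ∎

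## Appendix C: Convergence of the position density

For $F\in L^2(\mu\otimes\gamma)$, let $P_F(t)\in L^2(\mu)$ be the conditional expectation of $F\circ\Theta_{-t}$ given the position. Equivalently, $\langle P_F(t),f\rangle_\mu=\mathbb E[F\,f(x(t))]$, with the expectation taken in equilibrium. If the initial law has density $\rho$ with respect to equilibrium, then $P_\rho(t)=p(t)/p^*$. Theorem 2 and the Cauchy-Schwarz inequality give

$$\Big|\int\big\langle P_F(t),\nabla_\mu\cdot(\sigma a(t))\big\rangle_\mu\,dt\Big|\le\|F\|\,\Big(\frac{2Q(a)}\lambda\Big)^{1/2}.\tag{C.1}$$

*Part (a).* First let $\rho\in L^2$. Let $O$ be a bounded connected Lipschitz domain with closure in $D$. Bogovskii's theorem [17] provides a bounded linear right inverse $\mathcal B$ of the divergence, mapping the functions of zero integral in $L^2(O)$ into $H_0^1(O)^d$.

Let $f(t)\in L^2(O)$ have zero $\mu$-mean, and be smooth and compactly supported in $t$. Set $a=\sigma^{-1}\mathcal B(p^*f)/p^*$. Then $\nabla_\mu\cdot(\sigma a)=f$, and $Q(a)$ is bounded by a constant times $\|f\|^2_{H^1(\mathbb R;L^2(O))}$. Inequality (C.1) extends to such $a$ by density.

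Let $\bar P(t)$ be the restriction of $P_\rho(t)$ to $O$, minus its $\mu$-average over $O$. We have shown that $\bar P\in H^{-1}(\mathbb R;L^2(O))$. Hence $\theta_\delta*\bar P\in H^1(\mathbb R;L^2(O))$, and this function tends to zero as $t\to\infty$. By the strong continuity established in Appendix A, $\theta_\delta*\bar P\to\bar P$ uniformly in $t$ as $\delta\to0$. Therefore $\|\bar P(t)\|\to0$.

Since $P_\rho(t)-1$ has zero mean and norm at most $\|\rho-1\|$,

$$\int_D|P_\rho(t)-1|\,d\mu\le\|\bar P(t)\|+2\|\rho-1\|\,\mu(D\setminus O)^{1/2}.$$

Letting $t\to\infty$ and then exhausting $D$ by such domains proves (12). On a torus, $O$ can be an open fundamental cell. A general density $\rho\in L^1$ is an $L^1$ limit of bounded densities, and $\rho\mapsto P_\rho(t)$ is an $L^1$ contraction. This proves (a).

*Part (b).* For smooth compactly supported $\psi(t,x)$, take $a=\nabla\psi/\varepsilon$, so that $f=\nabla_\mu\cdot\nabla\psi$. The Poincaré inequality and the integrated Bochner identity [18] give

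$$\|\nabla\psi\|^2\le\frac{\|f\|^2}{\Lambda},\qquad\|\nabla^2\psi\|^2=\|f\|^2-\beta\int\nabla\psi\cdot\nabla^2\phi\,\nabla\psi\,d\mu\le\Big(1+\frac{\Lambda'}\Lambda\Big)\|f\|^2 .$$

The first bound also applies to $\partial_t\psi$. With $\omega_0^2=\lambda^2+c_0(\Lambda+\Lambda')$, it follows that

$$Q(a)\le\frac1{\varepsilon^2\Lambda}\int\big(\omega_0^2\|f\|^2+\|\partial_tf\|^2\big)dt .$$

The operator $\nabla_\mu\cdot\nabla$ is essentially self-adjoint on $C_c^\infty(D)$ [18], and its kernel consists of the constants. So the image of $C_c^\infty(D)$ is dense in the mean-zero subspace of $L^2(\mu)$. By duality, (C.1) yields, for every $F$ of zero mean,

$$\int\frac{\|\tilde P_F(\omega)\|^2}{\omega_0^2+\omega^2}\,\frac{d\omega}{2\pi}\le\frac{2\|F\|^2}{\lambda\varepsilon^2\Lambda},\tag{C.2}$$

where $\tilde P_F$ is the Fourier transform in time.

Let $\rho_0$ be a constant plus a function in $C_c^\infty(D)$, with $\mu$-mean $1$. Put $F_0=\rho_0(x)-1$ and $F_1=\nabla\rho_0(x)\cdot v_s(0,x)$. Then

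$$F_0\circ\Theta_t-F_0=\int_0^tF_1\circ\Theta_s\,ds,$$

so $P_{F_1}=-\partial_tP_{F_0}$. Also $\|F_1\|^2\le c_0\|\nabla\rho_0\|^2$.

Multiply (C.2) for $F_0$ by $\omega_0^2$, and add (C.2) for $F_1$. The denominator cancels, and Plancherel's theorem gives (13). The result extends to $\rho_0\in H^1(\mu)$ by density and Fatou's lemma. ∎
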